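\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\thin}{\mathrm{th}}
\newcommand{\LG}{\widetilde{LG}}
\newcommand{\Lg}{\widetilde{L\mathfrak g}}
\newcommand{\Gb}{\mathcal{G}_{bas}}
\newcommand{\Reg}{\mathscr{R}}
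\newcommand{\Tr}{\mathscr{T}}
\newcommand{\Gr}[1]{\mathrm{h}_1\mathcal{G}rb(#1)}
\newcommand{\Gc}[1]{\mathrm{h}_1\mathcal{G}rb^{\nabla}(#1)}
\newcommand{\Ft}[1]{\mathcal{F}us\mathcal{B}un^{th}(#1)}
\newcommand{\Fc}[1]{\mathcal{F}us\mathcal{B}un^{\nabla_{sf}}(#1)}
\newcommand{\Spt}{\mathcal{S}pin^{th}_{fus}(LM)}
\newcommand{\Spc}{\mathcal{S}pin^{\nabla_{sf}}_{fus}(LM)}
\newcommand{\St}{\mathrm{h}_1\mathcal{S}tring(M)}
\newcommand{\Stc}{\mathrm{h}_1\mathcal{S}tring^{\nabla}(M)}

\title{String structures and fusion spin structures,\\ seen from the frame bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Waldorf's equivalence between string structures on a spin manifold and fusion spin structures on its loop space, both with and without connections. We show that nothing is lost when a string structure is replaced by its underlying gerbe over the frame bundle, or a fusion spin structure by its underlying fusion bundle over the looped frame bundle. The known duality between gerbes and fusion bundles then matches the two sides. The proof needs no lifting gerbes, no curvature computations on loop spaces, and no transgression of 2-gerbes.
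\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The fermions of a sigma model require additional structure on the target manifold $M$, and there are two ways to describe it. Suppose that $M$ is spin, with spin frame bundle $\pi\colon P\to M$ and structure group $G=\mathrm{Spin}(n)$. The first description, due to Killingback \cite{Kil87}, lives on the free loop space. A \emph{spin structure on $LM$} lifts the structure group of $LP\to LM$ from $LG$ to the universal central extension $\LG$, and it can be equipped with a \emph{spin connection} \cite{CP89}. The second description lives on $M$ itself. A \emph{string structure} trivializes the class $\frac12p_1(M)$, and it can be equipped with a \emph{string connection} \cite{ST04,Wal13}. Transgression leads from the second description to the first, but it loses information.

\subsubsection*{Fusion and thin homotopies}

A similar loss occurs when a gerbe over a connected manifold $X$ is transgressed to a $\U$-bundle over $LX$. Waldorf showed that it is repaired by giving the bundle a \emph{fusion product}, together with either a \emph{superficial connection} or a \emph{thin structure} \cite{Wal16a,Wal12}. He obtained a commutative square of monoidal categories
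\begin{equation}\label{eq:duality}
\begin{gathered}
\xymatrix@C=3.5em{\Fc{LX}\ar[r]^-{\Reg}\ar[d]_{\thin} & \Gc X\ar[d]^{F}\\ h\Ft{LX}\ar[r]_-{\Reg} & \Gr X}
\end{gathered}
\end{equation}
whose horizontal functors, called \emph{regression}, are equivalences. The vertical functors forget connections, $\mathrm h_1$ identifies 2-isomorphic 1-morphisms, and $h$ identifies homotopic morphisms. We call the upper row the \emph{geometric setting} and the lower row the \emph{topological setting}.

The same additional structures can be put on spin structures. A spin structure with fusion product exists precisely when $\frac12p_1(M)=0$ \cite{Wal16b}. Kottke and Melrose classified a reparameterization-equivariant version by string classes \cite{KM13}. The complete categorical statement, including connections, is the main theorem of \cite{Wal15}; see \cite{Wal23} for a survey.

\subsubsection*{Results}

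The purpose of this article is to reprove that theorem. The categories in it are recalled in Sections \ref{sec:spin} and \ref{sec:string}.

\begin{maintheorem}[{\cite[Theorem A]{Wal15}}]\label{th:A}
Let $M$ be a connected spin manifold whose dimension $n$ is $3$ or at least $5$. There are functors $\Phi^\nabla$ and $\Phi$ that form a commutative square with the functors forgetting connections:
\begin{equation*}
\xymatrix@C=3.5em{\Spc\ar[r]^-{\Phi^\nabla}\ar[d]_{\thin} & \Stc\ar[d]^{F}\\ h\Spt\ar[r]_-{\Phi} & \St.}
\end{equation*}
If $\frac12p_1(M)\neq0$, none of the four categories has an object. If $\frac12p_1(M)=0$, each of them has one, and moreover:
\begin{enumerate}
\item[(i)] $\Phi^\nabla$ and $\Phi$ are equivalences, and both vertical functors are essentially surjective.
\item[(ii)] Each corner is a torsor over the matching corner of \eqref{eq:duality} for $X=M$, and each side is equivariant along the matching side of \eqref{eq:duality}.
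\end{enumerate}
\end{maintheorem}

A module category $\mathbf C$ over a monoidal category $\mathbf B$ is a \emph{torsor} if $(K,x)\mapsto(K\otimes x,x)$ is an equivalence $\mathbf B\times\mathbf C\to\mathbf C\times\mathbf C$. All our categories are groupoids, so this says that the \emph{orbit functor} $K\mapsto K\otimes x$ is an equivalence for every object $x$.

A string structure consists of a gerbe over $P$ and data that make it equivariant up to a twist. A spin structure consists of a $\U$-bundle over $LP$ and an action of $\LG$. We call a gerbe over $P$, or a fusion bundle over $LP$, \emph{admissible} if its pullbacks along the action and the projection $P\times G\to P$ differ by that twist, up to an unspecified isomorphism (Definition \ref{def:adm}). Our proof rests on the observation that the equivariance data are redundant.

\begin{maintheorem}\label{th:B}
Passing to the underlying gerbe or fusion bundle maps each category in Theorem \ref{th:A} fully faithfully into the matching corner of \eqref{eq:duality} for $X=P$. In each case the essential image consists of the admissible objects.
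\end{maintheorem}

\subsubsection*{Method of proof and organization}

The proof in \cite{Wal15} carries the equivariance data through the duality. It rewrites spin structures as trivializations of a lifting gerbe and modifies Gomi's connection and curving \cite{Gom03} on that gerbe. It then identifies the result with the transgression of the Chern--Simons 2-gerbe, and compares several truncations of the bicategory of string structures. We discard the equivariance data before applying the duality, and recover them from the fact that $G$ is 2-connected. The only substantial calculation left is Lemma \ref{lem:conn}.

From \cite{Wal15} we take definitions only. Besides standard facts on gerbes and topology, we quote the duality \eqref{eq:duality}, the construction of $\LG$ by transgression, and the existence and classification of string structures. These are stated in Sections \ref{sec:dual}, \ref{sec:ext} and \ref{sec:triv}. All three come from earlier articles and are also inputs to \cite{Wal15}.

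The idea of working on the frame bundle is old. It underlies Milnor's description of spin structures as double covers \cite{Mil63}, the string classes of \cite{ST04,Red11}, their differential refinements \cite{Wal15,Bec16}, and the classification in \cite{KM13}. Proposition \ref{prop:string} is a categorical form of results in \cite[Sections 5 and 6]{Wal15}, and uses the same topological facts. The statement of Lemma \ref{lem:conn} can be extracted from \cite[Sections 4.2 and 7]{Wal15}. Arguments that exploit the connectivity of the group are familiar from the theory of equivariant gerbes \cite{GSW11}. Our contribution is to apply them on the loop space side (Proposition \ref{prop:spin}), to prove Lemma \ref{lem:conn} directly, and to see that nothing else is needed.

Section \ref{sec:gerbes} introduces admissible objects. Section \ref{sec:spin} treats spin structures and Section \ref{sec:string} treats string structures. Section \ref{sec:proof} puts the two together.

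\section{Gerbes and fusion bundles over the frame bundle}\label{sec:gerbes}

In this section we state the duality and apply it to the frame bundle. All gerbes and unspecified bundles have structure group $\U$, whose Lie algebra we identify with $\R$. Signs are as in \cite{Wal15}. For a smooth map $f$, we write $f^*$ also for pullback along $Lf$.

\subsection{The duality}\label{sec:dual}

Let $X$ be a connected manifold. We use the following standard facts about bundle gerbes \cite{Bry93,Mur96,Wal07}, all natural in $X$.
\begin{itemize}
\item[(G1)] Gerbes, with or without connection, are invertible under the tensor product. Gerbes without connection are classified by the Dixmier--Douady class $\DD\in\HH^3(X,\Z)$. Every closed 3-form with integral periods is the curvature of a gerbe with connection, and flat gerbes are classified by $\HH^2(X,\U)$.
\item[(G2)] For a gerbe $\mathcal S$, the functor $E\mapsto E\otimes\id_{\mathcal S}$ is a monoidal equivalence from bundles over $X$ to the category of automorphisms of $\mathcal S$. In the geometric setting the same holds with flat bundles. Thus, automorphism groups are $\HH^2(X,\Z)$ in $\Gr X$ and $\HH^1(X,\U)$ in $\Gc X$.
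\end{itemize}

Next we recall the left column of \eqref{eq:duality}. Smoothness on spaces of paths is understood in the diffeological sense. Two paths $\gamma_1,\gamma_2$ in $X$ that share their end points and are constant near them form a loop $\gamma_1\cup\gamma_2$. A \emph{fusion product} on a bundle $K$ over $LX$ is a smooth, associative family of isomorphisms
\[
\lambda\colon K_{\gamma_2\cup\gamma_3}\otimes K_{\gamma_1\cup\gamma_2}\to K_{\gamma_1\cup\gamma_3}.
\]
A path in $LX$ is \emph{thin} if its cylinder $[0,1]\times S^1\to X$ has rank at most one. A connection on $K$ is \emph{superficial} if its holonomy is trivial around closed thin paths, and is invariant under homotopies of rank at most two between the associated tori in $X$. It is \emph{fusive} if it is preserved by $\lambda$, and if its parallel transport $r$ along the rotation of loops by a half turn satisfies $r\lambda(k\otimes k')=\lambda(rk'\otimes rk)$. A superficial fusive connection identifies the fibres over the two ends of any thin path. A family of identifications that arises in this way is a (fusive) \emph{thin structure}.\footnote{In \cite{Wal12} the connection only has to satisfy the first of the two holonomy conditions. The version of \cite{Wal15} used here gives a full subcategory that contains the image of $\thin$. Since every gerbe admits a connection, \eqref{eq:duality} shows that the two homotopy categories are equivalent.}

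The objects of $\Fc{LX}$ are bundles with a fusion product and a superficial fusive connection. Those of $\Ft{LX}$ are bundles with a fusion product and a thin structure. In both categories, morphisms are bundle morphisms preserving all structure.

A \emph{fusion map} is a smooth map $f\colon LX\to\U$ that is constant along thin paths and satisfies $f(\gamma_1\cup\gamma_2)f(\gamma_2\cup\gamma_3)=f(\gamma_1\cup\gamma_3)$. The following is immediate from the definitions.
\begin{itemize}
\item[(F)] A non-empty Hom-set of $\Ft{LX}$ is a torsor over the group of fusion maps. A non-empty Hom-set of $\Fc{LX}$ is a torsor over the group of locally constant fusion maps.
\end{itemize}

For a 2-form $B$ on $X$, let $\mathcal I_B$ be the trivial gerbe with curving $B$, and define a 1-form on $LX$ by $\tau(B)_\beta(W):=\int_{S^1}B(\beta',W)\,\dd z$. Let $\mathbf I_{\tau(B)}$ be the trivial bundle with the trivial fusion product and the connection $\tau(B)$. Its thin structure is trivial, because $B$ vanishes on cylinders of rank at most one.

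\begin{theorem}[{\cite[Theorem A]{Wal16a}, \cite[Theorems A and B]{Wal12}, \cite[Lemma 3.6]{Wal11}}]\label{th:duality}
Let $X$ be a connected manifold with a base point. The square \eqref{eq:duality} commutes, and both regression functors are monoidal equivalences, natural with respect to smooth maps that preserve base points. In the geometric setting, transgression $\Tr$ is a natural monoidal inverse of $\Reg$, and there is a canonical isomorphism $\Tr(\mathcal I_B)\cong\mathbf I_{\tau(B)}$.
\end{theorem}

Regression produces diffeological bundle gerbes. These form a bicategory equivalent to that of ordinary ones \cite{Wal16a}, and as in \cite{Wal15} we do not distinguish the two.

\subsection{The central extension}\label{sec:ext}

The group $G=\mathrm{Spin}(n)$ is 2-connected; in particular $LG$ is connected. Let $\theta$ and $\bar\theta$ be the left- and right-invariant Maurer--Cartan forms. Normalize the invariant form $\langle-,-\rangle$ on $\mathfrak g$ so that $\frac16\langle\theta\wedge[\theta\wedge\theta]\rangle$ represents a generator of $\HH^3(G,\Z)\cong\Z$. The \emph{basic gerbe} $\Gb$ has this 3-form as its curvature. Its multiplicative structure consists of a connection-preserving isomorphism
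\[
\mathcal M\colon\pr_1^*\Gb\otimes\pr_2^*\Gb\to m^*\Gb\otimes\mathcal I_\rho,\qquad \rho:=\langle\pr_1^*\theta\wedge\pr_2^*\bar\theta\rangle,
\]
over $G\times G$ and an associator; here $m$ is the multiplication.

The universal central extension $p\colon\LG\to LG$ is the bundle $\Tr(\Gb)$, with product $\Tr(\mathcal M)$ \cite[Theorem 3.1.7]{Wal10}. It is therefore an object of $\Fc{LG}$, whose connection we denote by $\nu$. Since $\Tr(\mathcal M)$ is a morphism in $\Fc{L(G\times G)}$, the product of $\LG$ is fusion-preserving and satisfies
\begin{equation}\label{eq:nu}
m^*\nu=\pr_1^*\nu+\pr_2^*\nu-\tau(\rho).
\end{equation}

\subsection{Admissible objects}

We write $a,q\colon P\times G\to P$ for the action and the projection, and $\delta\colon P\times G\to G$ for the other projection. The map $(a,q)$ identifies $P\times G$ with the fibre product $P^{[2]}=P\times_MP$. We fix a point $x_0\in P$, and use $\pi(x_0)$ and $(x_0,1)$ as base points of $M$ and $P\times G$. Then $\pi$, $a$, $q$ and the inclusion $e\colon P\to P\times G$, $x\mapsto(x,1)$, preserve base points.

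The fibre bundles $\pi$ and $q$ have 2-connected fibres. They thus induce isomorphisms on $\HH_k(-,\Z)$ for $k\le2$ and surjections on $\HH_3(-,\Z)$. Consequently,
\begin{equation}\label{eq:low}
\pi^*,\ q^*\text{ and }e^*\text{ are isomorphisms on }\HH^k(-,\Z)\text{ and }\HH^k(-,\U)\text{ for }k\le2,
\end{equation}
where the claim for $e$ follows from $q\circ e=\id$. With $\iota(g):=x_0g$ we also have Serre's exact sequence
\begin{equation}\label{eq:serre}
0\to\HH^3(M,\Z)\xrightarrow{\ \pi^*\ }\HH^3(P,\Z)\xrightarrow{\ \iota^*\ }\HH^3(G,\Z).
\end{equation}

Let $A\in\Omega^1(P,\mathfrak g)$ be the Levi-Civita connection. On $P\times G$ we abbreviate $q^*A$ to $A$ and $\delta^*\bar\theta$ to $\bar\theta$, so that
\begin{equation}\label{eq:A}
a^*A=\Ad_\delta^{-1}(A+\bar\theta).
\end{equation}
We define a 2-form, a gerbe with connection, and a fusion bundle with connection by
\[
\omega:=\langle\bar\theta\wedge A\rangle,\qquad \mathcal P:=\delta^*\Gb\otimes\mathcal I_\omega,\qquad Q:=\delta^*\LG\otimes\mathbf I_{\tau(\omega)}.
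\]
In the topological setting we use the same letters for $F(\mathcal P)=\delta^*\Gb$ and $\thin(Q)=\delta^*\LG$.

\begin{definition}\label{def:adm}
An object $\mathcal S$ of $\Gc P$ or $\Gr P$ is \emph{admissible} if $q^*\mathcal S\otimes\mathcal P\cong a^*\mathcal S$. An object $T$ of $\Fc{LP}$ or $h\Ft{LP}$ is \emph{admissible} if $q^*T\otimes Q\cong a^*T$. The isomorphisms are taken in the matching corner of \eqref{eq:duality} for $X=P\times G$.
\end{definition}

\begin{lemma}\label{lem:adm}
In either setting, $T$ is admissible if and only if $\Reg(T)$ is.
\end{lemma}

\begin{proof}
By Theorem \ref{th:duality} we have $Q\cong\Tr(\mathcal P)$. So $\Reg(Q)\cong\mathcal P$ in the geometric setting, and then also in the topological one, since \eqref{eq:duality} commutes. The claim follows because $\Reg$ is a monoidal equivalence that commutes with $a^*$ and $q^*$.
\end{proof}

\section{Spin structures as bundles over the looped frame bundle}\label{sec:spin}

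We recall the two kinds of fusion spin structures and translate spin connections into connections on $\U$-bundles. Then we show that the action of $\LG$ can be forgotten.

\subsection{Two kinds of fusion spin structures}

A \emph{spin structure} on $LM$ is a principal $\LG$-bundle $T$ over $LM$ with an equivariant map $\sigma\colon T\to LP$ over $LM$. The central subgroup makes $\sigma$ a principal $\U$-bundle, and the action becomes a bundle morphism
\begin{equation}\label{eq:kappa}
\kappa\colon q^*T\otimes\delta^*\LG\to a^*T,\qquad t\otimes\tilde g\mapsto t\tilde g,
\end{equation}
over $L(P\times G)$. We write $\beta=\sigma(t)$ and $g=p(\tilde g)$ for the underlying loops.

Conversely, let $T$ be a $\U$-bundle over $LP$ with a morphism \eqref{eq:kappa} such that $(t\tilde g)\tilde h=t(\tilde g\tilde h)$. The map $t\mapsto t\cdot1$ is an idempotent bijection, hence the identity. So $\kappa$ is an action that extends the one of $\U$ and covers the one of $LG$. Local sections of $LP\to LM$ lift locally to $T$, and the lifts trivialize $T$ as an $\LG$-bundle. Hence $T$ is a spin structure.

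\begin{definition}[{\cite[Section 3.1]{Wal15}}]\label{def:thinspin}
A \emph{thin fusion spin structure} is a spin structure $T$ with a fusion product and a thin structure on $T\to LP$ for which $\kappa$ is a morphism in $\Ft{L(P\times G)}$. A \emph{morphism} between two of them is a morphism $\varphi\colon T\to T'$ in $\Ft{LP}$ such that the map $f$ defined by
\begin{equation}\label{eq:f}
\varphi(t)\,\tilde g=\varphi(t\tilde g)\,f(\beta,g)
\end{equation}
is smoothly homotopic to $1$ through fusion maps on $L(P\times G)$. This defines the category $\Spt$. In $h\Spt$, morphisms are identified if they are smoothly homotopic through morphisms.
\end{definition}

For $\mathfrak g$-valued 1-forms $\alpha_1,\alpha_2$ on a manifold, define a 1-form on its loop space by
\[
(\alpha_1|\alpha_2)_\beta(W):=\int_{S^1}\langle\alpha_1(\beta'),\alpha_2(W)\rangle\,\dd z,\qquad\text{so that}\qquad \tau\langle\alpha_1\wedge\alpha_2\rangle=(\alpha_1|\alpha_2)-(\alpha_2|\alpha_1).
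\]
Let $\bar A$ be the connection on $LP$ obtained by applying $A$ pointwise, and let $\nu_0\colon\Lg\to\R$ be the value of $\nu$ at the neutral element. A \emph{spin connection} on $T$ is a connection $\Omega\in\Omega^1(T,\Lg)$ with $p_*\Omega=\sigma^*\bar A$ \cite{CP89}. Associated to it is the connection
\begin{equation}\label{eq:eta}
\eta_\Omega:=\nu_0(\Omega)-\sigma^*(A|A)
\end{equation}
on $T\to LP$. In the notation of \cite[Section 4.1]{Wal15} this is $\omega_\Omega=\Omega-s(\sigma^*\bar A)+\frac12\sigma^*\zeta$, where $s$ is the $\nu$-horizontal splitting and $\zeta=-2(A|A)$.

\begin{definition}[{\cite[Section 4.1]{Wal15}}]\label{def:geomspin}
A \emph{superficial geometric fusion spin structure} is a spin structure $T$ with a fusion product on $T\to LP$ and a spin connection $\Omega$, such that $\kappa$ is fusion-preserving and $\eta_\Omega$ is superficial and fusive. A \emph{morphism} is an $\LG$-equivariant map over $LP$ that preserves fusion products and spin connections. This defines the category $\Spc$.
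\end{definition}

We write $V$ for the forgetful functors
\[
\Spc\to\Fc{LP}\qquad\text{and}\qquad h\Spt\to h\Ft{LP},
\]
where the first one equips $T$ with $\eta_\Omega$. A fusion bundle $K$ over $LM$ acts by sending $T$ to $\pi^*K\otimes T$, with $\LG$ acting on the second factor. A connection $\vartheta$ on $K$ is added to $\Omega$, and $\eta_{\vartheta+\Omega}=\vartheta+\eta_\Omega$. So $V(K\otimes T)=\pi^*K\otimes V(T)$ in both settings.

\subsection{Spin connections}

\begin{lemma}\label{lem:conn}
Let $T$ be a spin structure. The map $\Omega\mapsto\eta_\Omega$ is a bijection from spin connections to those connections $\eta$ on $T\to LP$ for which $\kappa\colon q^*T\otimes Q\to a^*T$ is connection-preserving, that is,
\begin{equation}\label{eq:conn}
\kappa^*\eta=\eta+\nu+\tau(\omega)\qquad\text{on }T\times\LG.
\end{equation}
\end{lemma}

\begin{proof}
The map $(p_*,\nu_0)\colon\Lg\to L\mathfrak g\oplus\R$ is an isomorphism. Hence \eqref{eq:eta} is a bijection from $\Lg$-valued 1-forms $\Omega$ with $p_*\Omega=\sigma^*\bar A$ to real 1-forms on $T$. Such an $\Omega$ is a connection if and only if
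\begin{equation}\label{eq:Omega}
\kappa^*\Omega=\tilde g^{-1}(\Omega\,\tilde g+\dd\tilde g)\qquad\text{on }T\times\LG.
\end{equation}
The $p_*$-component of this equation holds by \eqref{eq:A}. We compute its $\nu_0$-component.

Let $\tilde\xi\in\Lg$ and $\tilde W\in T_{\tilde g}\LG$ project to $\xi$ and $W$. Evaluating \eqref{eq:nu} on $(\tilde\xi,0)$ at the point $(1,\tilde g)$, and on $(0,\tilde W)$ at the point $(\tilde g^{-1},\tilde g)$, gives
\[
\nu(\tilde\xi\tilde g)=\nu_0(\tilde\xi)+\int_{S^1}\langle g'g^{-1},\xi\rangle\,\dd z,\qquad
\nu_0(\tilde g^{-1}\tilde W)=\nu(\tilde W)+\int_{S^1}\langle g'g^{-1},Wg^{-1}\rangle\,\dd z.
\]
With $\tilde\xi=\Omega$ and $\tilde W=\Omega\tilde g+\dd\tilde g$, the $\nu_0$-component of \eqref{eq:Omega} becomes
\[
\kappa^*\nu_0(\Omega)=\nu_0(\Omega)+\nu+(\bar\theta|A)+(\bar\theta|A+\bar\theta).
\]
By \eqref{eq:A} we have $a^*(A|A)=(A+\bar\theta|A+\bar\theta)$. Subtracting this identity, we find that \eqref{eq:Omega} is equivalent to
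\[
\kappa^*\eta_\Omega=\nu_0(\Omega)+\nu+(\bar\theta|A)-(A|A+\bar\theta)=\eta_\Omega+\nu+(\bar\theta|A)-(A|\bar\theta),
\]
which is \eqref{eq:conn}. Finally, restricting \eqref{eq:conn} to $T\times\U$ shows that each of its solutions is a connection on $T\to LP$.
\end{proof}

An object of $\Spc$ is therefore the same as an object $T$ of $\Fc{LP}$ together with an associative morphism $\kappa\colon q^*T\otimes Q\to a^*T$ in $\Fc{L(P\times G)}$. Morphisms are the $\LG$-equivariant morphisms of $\Fc{LP}$. Applying $\thin$ to $T$ and $\kappa$ yields a thin fusion spin structure, because $\thin(Q)=\delta^*\LG$. This is the left vertical functor of Theorem \ref{th:A}. By construction it commutes with $V$ and is equivariant along $\thin$.

\subsection{Forgetting the action}

\begin{proposition}\label{prop:spin}
In both settings, $V$ is fully faithful and takes values in admissible objects. In the geometric setting, every admissible object lies in the image of $V$.
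\end{proposition}

\begin{proof}
The isomorphism $\kappa$ shows that $V(T)$ is admissible.

\emph{Morphisms.} Let $T$ and $T'$ be objects of $\Spc$ or of $\Spt$. Let $\varphi\colon T\to T'$ be any morphism in $\Fc{LP}$ or $\Ft{LP}$, respectively. The function $f$ in \eqref{eq:f} is the ratio of the two morphisms $\kappa'\circ(q^*\varphi\otimes\id)$ and $a^*\varphi\circ\kappa$. By (F) it is a fusion map. Putting $\tilde g=1$ shows that $f(\beta,1)=1$.

In the geometric setting, $f$ is locally constant. Since $LG$ is connected, $f=1$. So $\varphi$ is equivariant, and hence a morphism in $\Spc$.

In the topological setting, regard $f$ as an automorphism of the trivial bundle in $h\Ft{L(P\times G)}$. By Theorem \ref{th:duality} and (G2), the group of these automorphisms is naturally isomorphic to $\HH^2(P\times G,\Z)$. We have $e^*f=1$, and $e^*$ is injective on this group by \eqref{eq:low}. So $f$ is homotopic to $1$ through fusion maps, and $\varphi$ is a morphism in $\Spt$. This applies to every member of a homotopy, so the two homotopy relations agree as well. Thus $V$ is fully faithful in both settings.

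\emph{Objects.} Let $T$ be an admissible object of $\Fc{LP}$, with connection $\eta$. Choose an isomorphism $q^*T\otimes Q\to a^*T$ and write it as $t\otimes\tilde g\mapsto t\tilde g$. We compare the maps $(t\tilde g)\tilde h$ and $t(\tilde g\tilde h)$ from $T\times\LG\times\LG$ to $T$. Both are fusion-preserving. By \eqref{eq:conn} and \eqref{eq:nu} they pull $\eta$ back to
\[
\eta+\nu_{\tilde g}+\nu_{\tilde h}+\tau(\omega_{x,g}+\omega_{xg,h})\qquad\text{and}\qquad \eta+\nu_{\tilde g}+\nu_{\tilde h}+\tau(\omega_{x,gh}-\rho_{g,h}),
\]
where subscripts indicate pullbacks and $(x,g,h)$ ranges over $P\times G\times G$ inside $\tau$. These two forms agree, because
\[
\omega_{x,gh}=\omega_{x,g}+\langle\Ad_g\bar\theta_h\wedge A\rangle\qquad\text{and}\qquad
\omega_{xg,h}=\langle\bar\theta_h\wedge(\Ad_g^{-1}A+\theta_g)\rangle=\langle\Ad_g\bar\theta_h\wedge A\rangle-\rho_{g,h}.
\]
By (F), we get $(t\tilde g)\tilde h=t(\tilde g\tilde h)\,c$ for a locally constant fusion map $c$ on $L(P\times G\times G)$. Since $LG$ is connected, $c$ depends only on $\beta\in LP$, and $c(\beta g)=c(\beta)$. Define $t*\tilde g:=t\tilde g\,c(\beta)^{-1}$. By (F) this is again a morphism in $\Fc{L(P\times G)}$, and
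\[
(t*\tilde g)*\tilde h=(t\tilde g)\tilde h\,c(\beta)^{-2}=t(\tilde g\tilde h)\,c(\beta)^{-1}=t*(\tilde g\tilde h).
\]
By Lemma \ref{lem:conn}, this makes $T$ an object of $\Spc$.
\end{proof}

\section{String structures as gerbes over the frame bundle}\label{sec:string}

This section proves the counterpart of Proposition \ref{prop:spin} for string structures. All statements refer to both settings unless we say otherwise.

\subsection{Trivializations of the Chern--Simons 2-gerbe}\label{sec:triv}

The Chern--Simons 2-gerbe of $M$ consists of the submersion $\pi$, the gerbe $\mathcal P$ over $P^{[2]}\cong P\times G$, and a product and an associator pulled back from the multiplicative structure of $\Gb$. Its curving is the Chern--Simons form of $A$ \cite{CJMSW05,Wal13}.

\begin{definition}[{\cite[Definitions 1.1.5 and 1.2.2]{Wal13}}]
A \emph{string structure} $\mathbb T=(\mathcal S,\mathcal A,\varsigma)$ consists of a gerbe $\mathcal S$ over $P$, an isomorphism $\mathcal A\colon q^*\mathcal S\otimes\mathcal P\to a^*\mathcal S$, and a transformation $\varsigma$ over $P^{[3]}$. The transformation relates the two resulting isomorphisms $\pr_3^*\mathcal S\otimes\pr_{23}^*\mathcal P\otimes\pr_{12}^*\mathcal P\to\pr_1^*\mathcal S$, and is compatible with the associator over $P^{[4]}$. A \emph{geometric string structure} is defined in the same way in the bicategory of gerbes with connection.
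\end{definition}

A 1-morphism $\mathbb T\to\mathbb T'$ is an isomorphism $\mathcal B\colon\mathcal S\to\mathcal S'$ together with a transformation $b\colon a^*\mathcal B\circ\mathcal A\Rightarrow\mathcal A'\circ(q^*\mathcal B\otimes\id)$ that is compatible with $\varsigma$ and $\varsigma'$. A 2-morphism is a transformation $\mathcal B_1\Rightarrow\mathcal B_2$ compatible with $b_1$ and $b_2$. Truncation gives the groupoids $\Stc$ and $\St$. We write $U$ for the forgetful functors $\mathbb T\mapsto\mathcal S$ to $\Gc P$ and $\Gr P$. A gerbe $\mathcal K$ over $M$ acts by
\[
\mathcal K\otimes\mathbb T:=(\pi^*\mathcal K\otimes\mathcal S,\ \id\otimes\mathcal A,\ \id\otimes\varsigma).
\]
Forgetting connections commutes with $U$ and with these actions.

\begin{theorem}[{\cite[Theorems 1.1.2, 1.1.4, 1.3.4, Corollary 1.3.2, Lemma 2.2.5]{Wal13}}]\label{th:string}
\leavevmode
\begin{enumerate}
\item[(a)] The following are equivalent: $\frac12p_1(M)=0$; a string structure exists; a class $\xi\in\HH^3(P,\Z)$ with $\iota^*\xi=\DD(\Gb)$ exists.
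\item[(b)] Every string structure underlies a geometric one.
\item[(c)] Isomorphism classes of gerbes (with connection) over $M$ act freely and transitively on isomorphism classes of (geometric) string structures.
\end{enumerate}
\end{theorem}

Part (c) extends from isomorphism classes to groupoids.

\begin{lemma}\label{lem:torsor}
For every (geometric) string structure $\mathbb T$, the orbit functor $\mathcal K\mapsto\mathcal K\otimes\mathbb T$ is an equivalence.
\end{lemma}

\begin{proof}
It is bijective on isomorphism classes by (c), so it remains to compare automorphism groups. Let $(\mathcal B,b)$ be an automorphism of $\mathcal K\otimes\mathbb T$. By (G2) we may assume that $\mathcal B=E\otimes\id$ for a (flat) bundle $E$ over $P$. Then $b$ amounts to an isomorphism $a^*E\to q^*E$ of (flat) bundles. In the compatibility condition over $P^{[3]}$, the transformation $\varsigma$ occurs once on each side and cancels, which leaves the cocycle condition for $b$. Likewise, 2-morphisms amount to isomorphisms of bundles that commute with $b$.

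So the automorphisms of $\mathcal K\otimes\mathbb T$ in the truncation are the isomorphism classes of descent data along $\pi$, that is, of (flat) bundles $E_0$ over $M$. The automorphism belonging to $E_0$ is the image of $E_0\otimes\id_{\mathcal K}$. The claim follows from (G2).
\end{proof}

\subsection{Forgetting the equivariant structure}

\begin{lemma}\label{lem:pullback}
The functors $\pi^*\colon\Gr M\to\Gr P$ and $\pi^*\colon\Gc M\to\Gc P$ are fully faithful. Their essential images contain every $\mathcal D$ with $a^*\mathcal D\cong q^*\mathcal D$.
\end{lemma}

\begin{proof}
By (G2) and \eqref{eq:low}, $\pi^*$ is bijective on automorphism groups. Since gerbes are invertible, it is fully faithful once we know that $\pi^*\mathcal K$ is trivial only for trivial $\mathcal K$. In the topological setting this follows from \eqref{eq:serre}. In the geometric setting such a $\mathcal K$ is flat, and its class in $\HH^2(M,\U)$ vanishes by \eqref{eq:low}.

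Now let $a^*\mathcal D\cong q^*\mathcal D$. In the topological setting, restriction to $\{x_0\}\times G$ gives $\iota^*\DD(\mathcal D)=0$, and \eqref{eq:serre} shows that $\mathcal D$ is a pullback.

In the geometric setting, the curvature of $\mathcal D$ has equal pullbacks to $P^{[2]}$, so it is $\pi^*C$ for a closed 3-form $C$ on $M$. As $\HH_3(P,\Z)\to\HH_3(M,\Z)$ is onto, $C$ has integral periods. Choose $\mathcal K$ with curvature $C$. Then $\mathcal D\otimes\pi^*\mathcal K^{-1}$ is flat, and hence a pullback by (G1) and \eqref{eq:low}.
\end{proof}

\begin{proposition}\label{prop:string}
In both settings, $U$ is fully faithful and its essential image consists of the admissible gerbes. Admissible gerbes exist if and only if $\frac12p_1(M)=0$.
\end{proposition}

\begin{proof}
The isomorphism $\mathcal A$ shows that $U(\mathbb T)$ is admissible. If $\mathcal S$ is admissible, restriction to $\{x_0\}\times G$ gives $\iota^*\DD(\mathcal S)=\DD(\Gb)$, so $\frac12p_1(M)=0$ by Theorem \ref{th:string}(a). This settles the case $\frac12p_1(M)\ne0$.

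If $\frac12p_1(M)=0$, Theorem \ref{th:string}(a) and (b) provide a (geometric) string structure $\mathbb T_0$; let $\mathcal S_0$ be its gerbe. The orbit functor of $\mathbb T_0$ is an equivalence by Lemma \ref{lem:torsor}. Its composite with $U$ is $\mathcal K\mapsto\pi^*\mathcal K\otimes\mathcal S_0$, which is fully faithful by Lemma \ref{lem:pullback}. So $U$ is fully faithful.

If $\mathcal S$ is admissible, then $\mathcal D:=\mathcal S\otimes\mathcal S_0^{-1}$ satisfies $a^*\mathcal D\cong q^*\mathcal D$. By Lemma \ref{lem:pullback}, $\mathcal D\cong\pi^*\mathcal K$ for some $\mathcal K$, and hence $\mathcal S\cong U(\mathcal K\otimes\mathbb T_0)$.
\end{proof}

\section{Proof of Theorems \ref{th:A} and \ref{th:B}}\label{sec:proof}

\paragraph{The functors.}
The two rows of Theorem \ref{th:A} arise from
\begin{gather*}
\Spc\xrightarrow{\ V\ }\Fc{LP}\xrightarrow{\ \Reg\ }\Gc P\xleftarrow{\ U\ }\Stc,\\
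h\Spt\xrightarrow{\ V\ }h\Ft{LP}\xrightarrow{\ \Reg\ }\Gr P\xleftarrow{\ U\ }\St.
\end{gather*}
By Proposition \ref{prop:spin} and Lemma \ref{lem:adm}, $\Reg V$ takes values in admissible gerbes. By Proposition \ref{prop:string}, these form the essential image of the fully faithful functor $U$. Hence there are functors $\Phi^\nabla$ and $\Phi$ with natural isomorphisms
\[
U\Phi^\nabla\cong\Reg V\qquad\text{and}\qquad U\Phi\cong\Reg V,
\]
and they are unique up to unique compatible isomorphism.

Since $U$ is fully faithful, natural isomorphisms between functors to string structures can be constructed, and equations between them checked, after composing with $U$. The functors $U$, $V$ and $\Reg$ commute with forgetting connections, so
\[
UF\Phi^\nabla=FU\Phi^\nabla\cong F\Reg V=\Reg V\,\thin\cong U\Phi\,\thin.
\]
This lifts to a canonical natural isomorphism $F\Phi^\nabla\cong\Phi\,\thin$, so the square commutes (see also Remark \ref{rem:strict}).

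If $\frac12p_1(M)\neq0$, there are no admissible gerbes, and all four categories are empty. From now on let $\frac12p_1(M)=0$. The two categories on the right are then non-empty by Theorem \ref{th:string}, and those on the left will be non-empty by (i).

\paragraph{Part (i).}
Both $\Phi^\nabla$ and $\Phi$ are fully faithful, because $V$, $\Reg$ and $U$ are. Let $\mathbb T$ be a geometric string structure. By Theorem \ref{th:duality}, $U(\mathbb T)\cong\Reg(T)$ for some $T$, and $T$ is admissible by Lemma \ref{lem:adm}. By Proposition \ref{prop:spin}, $T$ underlies an object of $\Spc$, whose image under $\Phi^\nabla$ is then isomorphic to $\mathbb T$. So $\Phi^\nabla$ is an equivalence.

The functor $F$ is essentially surjective by Theorem \ref{th:string}(b), and hence so is $\Phi\,\thin\cong F\Phi^\nabla$. It follows that $\Phi$ is an equivalence, and then that $\thin$ is essentially surjective.

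\paragraph{Part (ii).}
The vertical functors are equivariant by construction. Regression is monoidal and commutes with $\pi^*$, so there are natural isomorphisms
\[
U\Phi(K\otimes T)\cong\Reg(\pi^*K\otimes VT)\cong\pi^*\Reg(K)\otimes\Reg(VT)\cong U\big(\Reg(K)\otimes\Phi(T)\big).
\]
They lift to natural isomorphisms $\Phi(K\otimes T)\cong\Reg(K)\otimes\Phi(T)$, and the same holds for $\Phi^\nabla$. The coherence conditions hold because, after applying $U$, they are those of the natural monoidal functor $\Reg$. Thus the horizontal functors are equivariant along $\Reg$.

The categories on the right are torsors by Lemma \ref{lem:torsor}. On the left, the orbit functor of $T$ followed by the equivalence $\Phi$ is isomorphic to $\Reg$ followed by the orbit functor of $\Phi(T)$, and likewise for $\Phi^\nabla$. So the orbit functors on the left are equivalences too. This proves Theorem \ref{th:A}.

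\paragraph{Theorem \ref{th:B}.}
After Propositions \ref{prop:spin} and \ref{prop:string}, only the essential image of $V$ in the topological setting remains to be determined. Since $\Reg V\cong U\Phi$ and $\Phi$ is an equivalence, it consists of the admissible objects, by Lemma \ref{lem:adm} and Proposition \ref{prop:string}. \qed

\begin{remark}\label{rem:strict}
The square in Theorem \ref{th:A} can be made to commute strictly. Let $\mathbb T$ be a geometric string structure and $u\colon F(\mathbb T)\to\mathbb T'$ an isomorphism of string structures. We claim that $u$ lifts to an isomorphism of geometric string structures, for a suitable string connection on $\mathbb T'$.

Choose any string connection on $\mathbb T'$. Lemma \ref{lem:torsor} provides a geometric isomorphism $v\colon\mathbb T\to\mathcal K\otimes\mathbb T'$, and a trivialization $t$ of $F(\mathcal K)$ with $u=(t\otimes\id)\circ F(v)$. Every trivialization of a gerbe with connection admits a compatible connection, so $t$ lifts to an isomorphism $\mathcal K\to\mathcal I_B$ for some 2-form $B$ on $M$. Now $\mathcal I_B\otimes\mathbb T'$ is just $\mathbb T'$ with its curving shifted by $\pi^*B$, which proves the claim.

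Apply this to each component of $F\Phi^\nabla\cong\Phi\,\thin$ and conjugate $\Phi^\nabla$ by the lifts. The result is a functor isomorphic to $\Phi^\nabla$ for which the square commutes strictly.
\end{remark}

\section*{Table of notation}
\addcontentsline{toc}{section}{Table of notation}

\begin{tabular}{@{}ll@{}}
$\pi\colon P\to M$, $A$ & spin frame bundle and Levi-Civita connection\\
$a$, $q$, $\delta$ & action and the two projections on $P\times G$\\
$\LG$, $\nu$ & universal central extension of $LG$ and its connection\\
$\omega$, $\mathcal P$, $Q$ & twisting 2-form, gerbe and fusion bundle\\
$\kappa$, $\eta_\Omega$ & action on a spin structure; $\U$-connection of a spin connection\\
$\Tr$, $\Reg$, $\tau$ & transgression, regression, transgression of 2-forms\\
$U$, $V$ & underlying gerbe; underlying fusion bundle\\
$F$, $\thin$ & functors forgetting connections
\end{tabular}

\end{document}
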